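\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{open}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\CB}{\mathcal{C}_{\rm B}}

\title[Topology and Buser's inequality]{Buser's inequality under topological constraints,\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bottom of the Dirichlet spectrum and the Cheeger constant of an open set in $\R^N$ satisfy $\lambda\le 90\,k\,h^2$, provided that the components of its two-dimensional sections have at most $k-1$ holes. No curvature bound or boundary regularity is assumed, and the constant does not depend on $N$. The same method extends the Makai-Hayman and Croke-Osserman-Taylor inequalities to every dimension, for an inradius defined by means of planes. We then determine the growth of the sharp constant in this Buser inequality. For $N\ge3$ it is of order $k$. For $N=2$ it equals $k/(\log k+2\log\log k+c_k)$, with all the limit points of $c_k$ lying between $0.5$ and $0.5025$. This solves a problem posed by Bozzola and Brasco.
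\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Given an open set $\Omega\subseteq\R^N$, we compare the bottom of the spectrum of its Dirichlet-Laplacian with its {\it Cheeger constant}. These are
\[
\lambda(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^2_{L^2(\Omega)}}{\|u\|^2_{L^2(\Omega)}},\qquad
h(\Omega)=\inf\left\{\frac{\mathcal{H}^{N-1}(\partial E)}{|E|}\,:\,E\Subset\Omega\mbox{ open and smooth}\right\}.
\]
Cheeger's inequality $h(\Omega)^2/4\le\lambda(\Omega)$ needs no assumption. An estimate in the opposite direction is named after Buser \cite{Bu}, who proved one for closed manifolds with a lower bound on the Ricci curvature. When it holds, $\lambda$ can be found up to a constant by measuring volumes and perimeters. The usual price is some form of convexity: see \cite{Le,Mi} and, for the Dirichlet problem on convex sets, \cite{Pa,Br}.

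In the plane, convexity can be traded for topology. Recall that a connected open set $\Omega\subseteq\R^2$ is {\it multiply connected of order $k$} if its complement in the sphere $(\R^2)^*=\R^2\cup\{\infty\}$ has $k$ components. Let $r_\Omega$ be its inradius. By results of Makai \cite{Ma} and Hayman \cite{Ha} for $k=1$, and of Osserman \cite{Os}, Taylor \cite{Ta} and Croke \cite{Cr} in general, we have
\begin{equation}\label{COT}
\frac{c}{k\,r_\Omega^2}\le\lambda(\Omega)\le\frac{C}{r_\Omega^2}.
\end{equation}
Bozzola and Brasco \cite{BB} extended the lower bound to the other Poincar\'e-Sobolev constants, including $h$. They deduced the planar Buser inequality
\begin{equation}\label{BBk}
\lambda(\Omega)\le C\,k\,h(\Omega)^2 .
\end{equation}
Two questions remain. The first one is whether topology plays any such role for $N\ge3$. There, both \eqref{COT} and \eqref{BBk} fail for starshaped sets (see \cite[Section 4]{Ha} and \cite[Section 4.3]{Maz}), so the homeomorphism type of $\Omega$ is of no use. The second one concerns the sharp constant $\CB(k)$ in $\lambda\le \CB(k)\,h^2$, for planar sets of order $k$. It is shown in \cite{BB} that
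\[
c\,\frac{k}{\log k}\le\CB(k)\le C\,k,\qquad\mbox{for $k$ large},
\]
and the open problem at the end of that paper asks whether $\CB(k)\sim k/\log k$. We answer both questions.

\subsection{Description of the results}
The topological information which matters in higher dimension is carried by the two-dimensional sections. Throughout the paper, {\it plane} means two-dimensional affine subspace.

\begin{definition}\label{def:T}
Let $N\ge2$ and $k\ge1$. We denote by $\T^N_k$ the class of nonempty open sets $\Omega\subseteq\R^N$ such that, for almost every plane $\Pi$, each connected component of $\Omega\cap\Pi$ is multiply connected of order at most $k$.
\end{definition}

For $N=2$ this is the classical assumption. In any dimension, the class contains the convex sets with $k-1$ convex obstacles removed. It also contains the nodal domains of polynomials of degree $d$, if $k\ge 2\,d^2$. Our main result is Theorem \ref{thm:buser}, which gives
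\begin{equation}\label{main}
\frac14\,h(\Omega)^2\le\lambda(\Omega)\le 90\,k\,h(\Omega)^2,\qquad\mbox{for every }N\ge2\mbox{ and every }\Omega\in\T^N_k .
\end{equation}
The constant does not depend on the dimension.

The ordinary inradius cannot control $\lambda$ in this class, since $\R^N\setminus\mathbb{Z}^N\in\T^N_1$ for $N\ge3$. We replace it with the following quantity.

\begin{definition}\label{def:rho}
A plane $\Pi$ meeting a ball $B$ is {\it free} if $\Pi\cap B\subseteq\Omega$. The {\it planar inradius} $\varrho_\Omega$ is the supremum of the radii of the balls $B$ such that at least half of the planes meeting $B$ are free.
\end{definition}

We always have $\varrho_\Omega\ge r_\Omega$, with equality for $N=2$. In Theorem \ref{thm:inradius} we extend \eqref{COT} to every dimension, in the form
\begin{equation}\label{COTN}
\frac{1}{40\,k\,\varrho_\Omega^2}\le\lambda(\Omega)\le\frac{C_N}{\varrho_\Omega^2},\qquad\mbox{for every }\Omega\in\T^N_k .
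\end{equation}
As in the plane, the upper bound holds for all open sets.

\begin{remark}[Comparison with previous results I]
To our knowledge, for $N\ge3$ no Buser inequality was available under a purely topological assumption. The inradius bound of Poliquin \cite{Pq}, for sets with connected boundary, concerns the $p$-Laplacian with $p>N-1$ and so leaves out the Laplacian. The inradii of Lieb \cite{Li} and of Maz'ya and Shubin \cite{MS} neglect sets of small volume or of small capacity. Ours neglects sets which are missed by many planes.

The proof of \eqref{BBk} in \cite{BB} finds a large disc inside $\Omega$. In higher dimension there may be no large ball, and small eigenvalues of the sections do not by themselves make $\lambda(\Omega)$ small. We show that many large {\it flat} discs lie in $\Omega$, and we obtain a test function by superposing them. Each disc is singular in $N-2$ directions, but the average over all orientations gains exactly one derivative in $L^2$.

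This gain is the classical smoothing property of the $2$-plane transform \cite{St}. It also underlies the velocity averaging lemmas \cite{GLPS} and the projection theorems for capacities \cite[Chapter 9]{Mat}. The idea of averaging the characteristic function of an almost optimal set comes from Ledoux \cite{Le}, who uses the heat semigroup. Measuring a set by the number of components of its sections goes back to Vitushkin, see \cite{YC}.
\end{remark}

\subsection{The sharp constant}
We set
\[
\CB(k,N)=\sup\left\{\frac{\lambda(\Omega)}{h(\Omega)^2}\,:\,\Omega\in\T^N_k,\ h(\Omega)>0\right\}.
\]
For $N=2$ this is the constant $\CB(k)$ of \cite{BB}, see Lemma \ref{lem:polya}. Its growth in $k$ distinguishes the plane from all the other dimensions. In Theorem \ref{thm:three} we prove that
\[
c\,k\le\CB(k,N)\le 90\,k,\qquad\mbox{for every }N\ge3,
\]
with an absolute constant $c>0$. In Theorem \ref{thm:two} we prove that
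\[
\CB(k,2)=\frac{k}{\log k+2\log\log k+c_k},\qquad\mbox{with}\quad \frac12\le\liminf_{k\to\infty}c_k\le\limsup_{k\to\infty}c_k<0.5025 .
\]
In particular, the asymptotic relation proposed in \cite{BB} is true, with multiplicative constant exactly $1$.

\begin{remark}[Comparison with previous results II]
Our upper bound on $\CB(k,2)$ uses the method of interior parallels, as developed by P\'olya \cite{Po} and, for multiply connected sets, by Hersch \cite{He}. See also \cite{BBP} for its use in shape optimization with a prescribed number of holes. The constant $1$ and the lower order terms come from treating the outer boundary and the holes separately. The lower bound refines the perforated squares of \cite[Proposition 5.6]{BB}. The example for $N\ge3$ is a random version of the crushed ice of \cite{RT}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:2} collects the notation, some facts on planar sets and the basic examples. In Section \ref{sec:3} we prove \eqref{main} and \eqref{COTN}. The sharp constant is studied in Section \ref{sec:4} for $N\ge3$ and in Section \ref{sec:5} for $N=2$.

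\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $B_r(x)$ for an open ball of $\R^N$, omitting $x$ if it is the origin, and $D_r$ for the {\it closed} disc of $\R^2$ with center $0$ and radius $r$. For a bounded Lipschitz open set $E$ we put $P(E)=\mathcal{H}^{N-1}(\partial E)$ and we call $\nu$ its outer normal. We will use the standard estimate
\begin{equation}\label{transl}
|E\setminus(E-z)|\le\frac12\int_{\partial E}|\langle\nu,z\rangle|\,d\mathcal{H}^{N-1},\qquad z\in\R^N .
\end{equation}
The Poincar\'e-Sobolev constants are
\[
\lambda_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^p_{L^p(\Omega)}}{\|u\|^p_{L^q(\Omega)}},\qquad\lambda_p(\Omega)=\lambda_{p,p}(\Omega).
\]
We recall that $\lambda_1=h$, see \cite[Lemma 5.1]{BB}. By testing with $\min\{1,\mathrm{dist}(\cdot,\partial E)/t\}$ and letting $t\searrow0$, we get
\begin{equation}\label{hP}
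h(E)\le\frac{P(E)}{|E|},\qquad\mbox{for every bounded Lipschitz open set }E.
\end{equation}

Planes are written as $y+V$, where $V$ is a two-dimensional linear subspace and $y\in V^\perp$. They are measured by the rotation invariant probability in $V$ and the Lebesgue measure in $y$. Thus a random plane meeting $B_r(x)$ is $x+y+V$, with $y$ uniformly distributed in $V^\perp\cap B_r$. We call $V$ {\it admissible} for $\Omega$ if the condition of Definition \ref{def:T} holds on $y+V$, for almost every $y\in V^\perp$. Then $\Omega\in\T^N_k$ means that almost every $V$ is admissible.

A {\it Gaussian map} is a random linear map $L:\R^2\to\R^N$ whose $2N$ entries are independent standard Gaussians. It is almost surely injective and its image is a uniformly distributed subspace. For $\xi\in\R^N$, the vector $L^T\xi$ is a centered Gaussian in $\R^2$ with covariance $|\xi|^2\,\mathrm{Id}$. Probability and expectation are denoted by $\mathbb{P}$ and $\mathbb{E}$.

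\subsection{Parallel sets in the plane}
The next result is due to Sz.-Nagy \cite{Na}, see also \cite{Har}.

\begin{lemma}\label{lem:nagy}
Let $\gamma\subseteq\R^2$ be a smooth Jordan curve of length $\ell$. For almost every $t>0$, the set of points at distance $t$ from $\gamma$ has length at most $\ell$ inside $\gamma$, and at most $\ell+2\,\pi\,t$ outside $\gamma$.
\end{lemma}

A smooth bounded connected open set $U\subseteq\R^2$ is bounded by an outer Jordan curve and by finitely many inner ones. We call {\it holes} the closed regions enclosed by the inner curves. If there are $m$ holes, Lemma \ref{lem:nagy} and the coarea formula give
\begin{equation}\label{collar}
\big|\{x\in U\,:\,\mathrm{dist}(x,\partial U)\le t\}\big|\le P(U)\,t+\pi\,m\,t^2 .
\end{equation}

\begin{lemma}\label{lem:fill}
Let $O\in\T^2_k$ and let $\omega\Subset O$ be a smooth connected open set. There is a smooth connected open set $U$ with at most $k-1$ holes, such that $\omega\subseteq U\Subset O$ and $\partial U\subseteq\partial\omega$.
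\end{lemma}
\begin{proof}
Let $O'$ be the component of $O$ containing $\overline\omega$. We define $U$ by adding to $\omega$ those of its holes which are contained in $O'$. Each remaining hole meets the complement of $O'$ and has its boundary in $O'$. Hence it contains a whole component of $(\R^2)^*\setminus O'$, different from that of $\infty$. There are at most $k-1$ such components.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $O\in\T^2_k$ and let $\omega\Subset O$ be a smooth open set. For every $r>0$ we have
\[
\big|\{s\in\omega\,:\,s+D_r\not\subseteq O\}\big|\le\kappa_k\,r\,P(\omega),\qquad\mbox{where }\kappa_k=1+\frac{\sqrt{k-1}}{2}.
\]
\end{lemma}
\begin{proof}
Both sides are additive over the components of $\omega$, so we can assume that $\omega$ is connected. Let $U$ be given by Lemma \ref{lem:fill} and let $A$ be the measure to be estimated. If $s\in\omega$ and $s+D_r\not\subseteq O$, then $\mathrm{dist}(s,\partial U)\le r$. By \eqref{collar} and the isoperimetric inequality,
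\[
A\le\min\left\{r\,P(\omega)+\pi\,(k-1)\,r^2,\ \frac{P(\omega)^2}{4\,\pi}\right\}.
\]
We conclude by using $\min\{a+b,c\}\le a+\sqrt{b\,c}$, for $a,b,c\ge0$.
\end{proof}

\subsection{Two families of examples}

\begin{lemma}\label{lem:examples}
Let $\Omega\subseteq\R^N$ be a nonempty open set.
\begin{itemize}
\item[(i)] Suppose that $\Omega=K\setminus(K_1\cup\dots\cup K_n)$, with $K$ open and convex and $K_1,\dots,K_n$ closed and convex. If every plane meets at most $k-1$ of the sets $K_i$, then $\Omega\in\T^N_k$.
\item[(ii)] If $\Omega$ is a union of components of $\{F\ne0\}$, for a real polynomial $F$ of degree $d\ge1$, then $\Omega\in\T^N_{2d^2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $O$ be a component of $\Omega\cap\Pi$ and let $\Pi^*=\Pi\cup\{\infty\}$. Let $H$ be a component of $\Pi^*\setminus O$ which does not contain $\infty$. Then $H$ contains a point $x$ of the relative boundary of $O$, and $x\in\partial\Omega$.

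In case (i), the set $\Pi^*\setminus K$ is connected, contains $\infty$ and is disjoint from $O$. So it does not contain $x$. Hence $x\in K_i$ for some $i$, and $H$ contains the whole connected set $K_i\cap\Pi$. There are thus at most $k-1$ choices for $H$.

In case (ii), we have $F(x)=0$, so $H$ contains a component of $\{F=0\}\cap\Pi$. By Milnor's theorem \cite{Mil}, this set has at most $d\,(2d-1)\le2\,d^2-1$ components.
\end{proof}

\subsection{A Maz'ya-Poincar\'e inequality}
We will need the following estimate, see \cite[Section 14.1.2]{Maz} or \cite[Theorem 2.5]{BB}. Let $Q\subseteq\R^N$ be an open cube of side $\ell$, let $B$ be the concentric ball of radius $\sqrt N\,\ell$ and let $\Sigma\subseteq\overline Q$ be compact. If $u\in C^\infty(\overline Q)$ vanishes near $\Sigma$, then
\begin{equation}\label{mazya}
c_{N,p}\,\frac{\mathrm{cap}_p(\Sigma;B)}{\ell^N}\int_Q|u|^p\,dx\le\int_Q|\nabla u|^p\,dx .
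\end{equation}
Here $c_{N,p}>0$, and $\mathrm{cap}_p(\Sigma;B)$ is the infimum of $\int_B|\nabla\varphi|^p\,dx$ among the functions $\varphi\in C^\infty_0(B)$ with $\varphi\ge1$ on $\Sigma$.

\section{The case of a general dimension}\label{sec:3}

\subsection{Two facts on flat discs}
The first result is the analytic core of the paper. It bounds $\lambda$ from above in terms of the flat discs contained in $\Omega$, and it does not involve topology.

\begin{proposition}[Superposition of discs]\label{prop:discs}
Let $\Omega\subseteq\R^N$ be open, let $E\subseteq\R^N$ be measurable with $0<|E|<\infty$ and let $r>0$. Let $X$, $S$, $L$ be independent, with $X$ uniformly distributed in $E$, $S$ uniformly distributed in $D_r$ and $L$ a Gaussian map. If
\[
\vartheta:=\mathbb{P}\big(X+L\,D_r\subseteq\Omega\ \mbox{ and }\ X+L\,S\in E\big)>0,
\]
then
\[
\lambda(\Omega)\le\frac{2}{\vartheta^2\,r^2}.
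\]
\end{proposition}
\begin{proof}
We fix an open set $\Omega'\Subset\Omega$ and we define $\vartheta'$ as $\vartheta$, with $\Omega'$ in place of $\Omega$. The discs are compact, so $\vartheta'\nearrow\vartheta$ when $\Omega'$ runs through an exhaustion of $\Omega$. It is thus enough to prove the estimate with $\vartheta'>0$ in place of $\vartheta$. We set
\[
f(x,L)=\begin{cases}1,&\mbox{if }x\in E\mbox{ and }x+L\,D_r\subseteq\Omega',\\0,&\mbox{otherwise},\end{cases}
\qquad\qquad u(x)=\mathbb{E}\big[f(x-L\,S,L)\big].
\]
If $f(x-LS,L)=1$, then $x=(x-LS)+LS\in\Omega'$. Hence $0\le u\le1$ and $u$ vanishes outside $\Omega'$. By Fubini's theorem,
\[
\int_Eu\,dx=\mathbb{E}\int_{\R^N}f(x,L)\,1_E(x+L\,S)\,dx=\vartheta'\,|E|,
\]
and the Cauchy-Schwarz inequality gives
\begin{equation}\label{L2}
\int_{\R^N}u^2\,dx\ge(\vartheta')^2\,|E|.
\end{equation}
We now estimate the gradient, by means of the unitary Fourier transform in $x$. We have
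\[
\widehat u(\xi)=\mathbb{E}\big[\widehat f(\xi,L)\,m(L^T\xi)\big],\qquad\mbox{where }m(\eta)=\frac{1}{\pi\,r^2}\int_{D_r}e^{-i\langle\eta,s\rangle}\,ds .
\]
Plancherel's identity in $\R^2$ gives $\int_{\R^2}|m|^2\,d\eta=4\pi/r^2$. For $\xi\ne0$, the density of $L^T\xi$ is bounded by $1/(2\pi|\xi|^2)$. Therefore
\[
\mathbb{E}\,|m(L^T\xi)|^2\le\frac{2}{r^2\,|\xi|^2},
\]
and by the Cauchy-Schwarz inequality
\[
|\xi|^2\,|\widehat u(\xi)|^2\le\frac{2}{r^2}\,\mathbb{E}\,|\widehat f(\xi,L)|^2 .
\]
We integrate in $\xi$ and recall that $0\le f(\cdot,L)\le1_E$. This shows that $u\in W^{1,2}(\R^N)$ and
\begin{equation}\label{H1}
\int_{\R^N}|\nabla u|^2\,dx\le\frac{2}{r^2}\,|E|.
\end{equation}
Since $u$ has compact support in $\Omega$, it belongs to $W^{1,2}_0(\Omega)$. The conclusion follows from \eqref{L2} and \eqref{H1}.
\end{proof}

The second result shows that topology provides many such discs.

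\begin{lemma}[Slicing]\label{lem:slice}
Let $\Omega\in\T^N_k$ and let $L:\R^2\to\R^N$ be an injective linear map, whose image $V$ is admissible for $\Omega$. For every smooth open set $E\Subset\Omega$ and every $r>0$, we have
\[
\big|\{x\in E\,:\,x+L\,D_r\not\subseteq\Omega\}\big|\le\kappa_k\,r\int_{\partial E}|L^T\nu|\,d\mathcal{H}^{N-1}.
\]
\end{lemma}
\begin{proof}
Let $Z=\{x\in\R^N:x+LD_r\not\subseteq\Omega\}$ and take a non-negative $\varphi\in C^\infty_0(\Omega)$. For $y\in V^\perp$ we put
\[
O=\{s\in\R^2\,:\,y+L\,s\in\Omega\},\qquad\psi(s)=\varphi(y+L\,s).
\]
For almost every $y$, the set $O$ is either empty or in $\T^2_k$. Moreover, $y+Ls\in Z$ if and only if $s+D_r\not\subseteq O$. By Sard's lemma, $\{\psi>t\}\Subset O$ is smooth for almost every $t>0$. We apply Lemma \ref{lem:planar} to these sets and integrate in $t$. By the coarea formula,
\[
\int_{\R^2}(\varphi\,1_Z)(y+L\,s)\,ds\le\kappa_k\,r\int_{\R^2}|\nabla\psi|\,ds=\kappa_k\,r\int_{\R^2}|L^T\nabla\varphi(y+L\,s)|\,ds .
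\]
The map $(y,s)\mapsto y+Ls$ is a linear isomorphism onto $\R^N$. Thus an integration in $y$ gives
\[
\int_Z\varphi\,dx\le\kappa_k\,r\int_{\R^N}|L^T\nabla\varphi|\,dx .
\]
We now take for $\varphi$ the mollifications of $1_E$. They converge to $1_E$ in $L^1$, and for them the last integral is at most $\int_{\partial E}|L^T\nu|\,d\mathcal{H}^{N-1}$.
\end{proof}

\subsection{Buser's inequality}

\begin{theorem}\label{thm:buser}
Let $N\ge2$ and $k\ge1$. For every $\Omega\in\T^N_k$ we have
\[
\lambda(\Omega)\le90\,k\,h(\Omega)^2 .
\]
\end{theorem}
\begin{proof}
Let $E\Subset\Omega$ be a nonempty smooth open set and let $X,S,L,\vartheta$ be as in Proposition \ref{prop:discs}. For every unit vector $\nu$, we have
\[
\mathbb{E}\,|L^T\nu|=\sqrt{\frac\pi2},\qquad\mathbb{E}\,|\langle\nu,L\,S\rangle|=\sqrt{\frac2\pi}\ \mathbb{E}\,|S|=\sqrt{\frac2\pi}\,\frac{2\,r}{3}.
\]
The image of $L$ is almost surely admissible. Hence Lemma \ref{lem:slice} and \eqref{transl} give respectively
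\[
\mathbb{P}\big(X+L\,D_r\not\subseteq\Omega\big)\le\sqrt{\frac\pi2}\,\kappa_k\,r\,\frac{P(E)}{|E|},\qquad
\mathbb{P}\big(X+L\,S\notin E\big)\le\frac13\sqrt{\frac2\pi}\,r\,\frac{P(E)}{|E|}.
\]
It follows that
\begin{equation}\label{theta}
\vartheta\ge1-\beta_k\,r\,\frac{P(E)}{|E|},\qquad\mbox{with }\beta_k=\sqrt{\frac\pi2}+\frac13\sqrt{\frac2\pi}+\sqrt{\frac\pi8}\,\sqrt{k-1}.
\end{equation}
We choose $r=|E|/(2\,\beta_k\,P(E))$, so that $\vartheta\ge1/2$. By Proposition \ref{prop:discs},
\[
\lambda(\Omega)\le\frac{8}{r^2}=32\,\beta_k^2\left(\frac{P(E)}{|E|}\right)^2 .
\]
The Cauchy-Schwarz inequality gives $\beta_k^2\le(1.52^2+\pi/8)\,k<2.71\,k$. We conclude by taking the infimum over $E$.
\end{proof}

Lemma \ref{lem:examples} now yields two estimates with no dependence on the dimension.

\begin{corollary}
If $\Omega\subseteq\R^N$ is obtained by removing $n$ closed convex sets from an open convex set, then $\lambda(\Omega)\le90\,(n+1)\,h(\Omega)^2$. If $\Omega$ is a nodal domain of a polynomial of degree $d\ge1$, then $\lambda(\Omega)\le180\,d^2\,h(\Omega)^2$.
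\end{corollary}

\begin{remark}[Fewer directions]
It is enough to control the sections in a set of directions of positive measure. Indeed, suppose that a set of subspaces $V$ of probability $\sigma>0$ is admissible. Then \eqref{theta} holds with $\sigma$ in place of $1$, and the same proof gives $\lambda(\Omega)\le90\,\sigma^{-4}\,k\,h(\Omega)^2$.
\end{remark}

\subsection{Planar inradius and principal frequencies}

\begin{theorem}\label{thm:inradius}
Let $N\ge2$. There is a constant $C_N>0$ such that, for every nonempty open set $\Omega\subseteq\R^N$,
\begin{equation}\label{upper}
\lambda(\Omega)\le\frac{C_N}{\varrho_\Omega^2}.
\end{equation}
If in addition $\Omega\in\T^N_k$, then
\begin{equation}\label{lower}
h(\Omega)\ge\frac{1}{\sqrt{10\,k}\,\varrho_\Omega}\qquad\mbox{and}\qquad\lambda(\Omega)\ge\frac{1}{40\,k\,\varrho_\Omega^2}.
\end{equation}
\end{theorem}
\begin{proof}
{\bf Part 1: upper bound.} By scaling and translation, it is enough to show that $\lambda(\Omega)\le C_N$ whenever at least half of the planes meeting $B_1$ are free. We use Proposition \ref{prop:discs} with $E=B_1$.

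Consider the random plane $X+L(\R^2)$. With respect to the uniform distribution on the planes $y+V$ meeting $B_1$, its law has a density proportional to the area of the section, namely $(N/2)\,(1-|y|^2)$. The planes with $|y|>1-1/(4N)$ have uniform probability at most $1/4$, and on the other ones the density is at least $1/8$. Hence $X+L(\R^2)$ is free with probability at least $1/32$.

We now choose $r>0$, depending only on $N$, such that $\mathbb{P}(X+LD_r\not\subseteq B_1)\le1/64$. With probability at least $1/64$, the set $X+LD_r$ lies both in $B_1$ and in a free plane. In this case it lies in $\Omega$, and $X+LS\in B_1$. Thus $\vartheta\ge1/64$ and $\lambda(\Omega)\le2\cdot64^2/r^2$.
\vskip.2cm\noindent
{\bf Part 2: lower bounds.} We can assume that $\varrho_\Omega<\infty$. Let $r>\varrho_\Omega$ and let $E\Subset\Omega$ be smooth. For each $x\in E$, at least half of the planes $x+y+V$ meeting $B_r(x)$ are not free. For such a plane, the disc $x+y+(V\cap\overline{B_r})$ is not contained in $\Omega$. By integrating over $x\in E$, we get
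\[
\frac{|E|}{2}\le\mathbb{E}\,\big|\{x\in E\,:\,x+y+(V\cap\overline{B_r})\not\subseteq\Omega\}\big|,
\]
where the expectation is in $V$ and $y$. Fix an admissible $V$ and $y\in V^\perp\cap B_r$. By \eqref{transl}, the points $x\in E$ with $x+y\notin E$ have measure at most $r\,P(E)/2$. For the remaining ones we use Lemma \ref{lem:slice}, with $L$ an isometry onto $V$. This gives
\[
|E|\le(1+2\,\kappa_k)\,r\,P(E)=\big(3+\sqrt{k-1}\big)\,r\,P(E)\le\sqrt{10\,k}\,r\,P(E).
\]
The first estimate in \eqref{lower} follows by letting $r\searrow\varrho_\Omega$. The second one is then a consequence of Cheeger's inequality.
\end{proof}

We can now treat the other Poincar\'e-Sobolev constants. For $N=2$, the first estimate below is that of \cite[Theorem 3.4]{BB}.

\begin{corollary}\label{coro:pq}
Let $\Omega\in\T^N_k$. If $1\le p<\infty$, $p\le q\le\infty$ and $N/p-N/q<1$, there is $\Theta=\Theta(N,p,q)>0$ such that
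\[
\lambda_{p,q}(\Omega)\ge\Theta\left(\frac{1}{\sqrt k\,\varrho_\Omega}\right)^{p-N+\frac{N\,p}{q}}.
\]
Moreover, for $1\le p\le2$ we have
\begin{equation}\label{allp}
h(\Omega)\le p\,\lambda_p(\Omega)^{\frac1p}\le19\,\sqrt k\,h(\Omega),
\end{equation}
and $\lambda_p(\Omega)>0$ if and only if $\varrho_\Omega<\infty$.
\end{corollary}
\begin{proof}
Let $1\le s<p$. By testing $\lambda_s$ with $|u|^{p/s}$ and using H\"older's inequality, we get the well-known estimate $s\,\lambda_s^{1/s}\le p\,\lambda_p^{1/p}$. Together with Theorem \ref{thm:buser}, this gives \eqref{allp}. The last claim then follows from Theorem \ref{thm:inradius} and Cheeger's inequality.

For the first claim, set $\tau=N/p-N/q$. The Gagliardo-Nirenberg inequality $\|u\|_{L^q}\le G\,\|\nabla u\|_{L^p}^\tau\|u\|_{L^p}^{1-\tau}$ implies
\[
\lambda_{p,q}(\Omega)\ge G^{-p}\,\lambda_p(\Omega)^{1-\tau}\ge G^{-p}\left(\frac{h(\Omega)}{p}\right)^{p\,(1-\tau)},
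\]
and we conclude by \eqref{lower}.
\end{proof}

\begin{remark}[The case $p>2$]
For $N\ge3$, the exponent $2$ is the largest one for which an estimate like \eqref{allp} holds. Indeed, let $p>2$ and take a compact set $\Sigma\subseteq(0,1)^N$ with positive $p$-capacity and $\mathcal{H}^{N-2}(\Sigma)=0$. A point will do if $p>N$. Otherwise, take a self-similar Cantor set with dimension strictly between $N-p$ and $N-2$. Almost every plane is contained in $\Omega=\R^N\setminus(\Sigma+\mathbb{Z}^N)$. Thus $\Omega\in\T^N_1$ and $\varrho_\Omega=\infty$, so that $h(\Omega)=0$. On the other hand, $\lambda_p(\Omega)>0$ by \eqref{mazya}.
\end{remark}

\section{The case $N\ge3$}\label{sec:4}

In $\R^3$, the capacity of a small ball and the measure of the planes which meet it are both proportional to its radius. For this reason, the factor $k$ in Theorem \ref{thm:buser} cannot be improved.

\begin{theorem}\label{thm:three}
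There is an absolute constant $c>0$ such that
\[
c\,k\le\CB(k,N)\le90\,k,\qquad\mbox{for every }k\ge1\mbox{ and every }N\ge3 .
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm:buser}. Since $\CB(k,N)\ge1/4$ by Cheeger's inequality, it is enough to prove the lower bound for $k$ large.
\vskip.2cm\noindent
{\bf Part 1: choice of the obstacles.} Let $m>16$ be an integer and let $a=m^{-3/2}$. We divide $Q=(0,1)^3$ into $m^3$ cubes $Q_i$ of side $1/m$. We choose independent points $z_i$, with $z_i$ uniformly distributed in the cube concentric with $Q_i$ and having half its side. Since $a<1/(4m)$, the closed ball $K_i=\overline{B_a(z_i)}$ is contained in $Q_i$.

A slab $\{x:|\langle x,e\rangle-t|\le2\,a\}$ with $|e|=1$ meets $Q$ in a set of volume at most $4\sqrt3\,a<7\,a$, because some coordinate of $e$ has modulus at least $1/\sqrt3$. Let $Y$ be the number of points $z_i$ in this slab. Then $Y$ is a sum of independent Bernoulli variables, and
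\[
\mathbb{E}\,Y\le8\,m^3\cdot7\,a=56\,m^{3/2}.
\]
It follows that $\mathbb{E}\exp(Y)\le\exp(1.72\,\mathbb{E}\,Y)\le\exp(97\,m^{3/2})$, and thus
\[
\mathbb{P}\big(Y\ge100\,m^{3/2}\big)\le\exp\big(-3\,m^{3/2}\big).
\]
We let $e$ vary in an $(a/4)$-net of $\mathbb{S}^2$ and $t$ in an $(a/4)$-net of $[-2,2]$. This produces $O(m^{9/2})$ slabs. Hence, for $m$ large, we can fix the points so that each of these slabs contains fewer than $100\,m^{3/2}$ of them. For every plane, the centers of the balls $K_i$ which meet it lie in a single one of these slabs, since $1+\sqrt3/4+1/4<2$. Therefore {\it every plane meets fewer than $100\,m^{3/2}$ balls}.
\vskip.2cm\noindent
{\bf Part 2: conclusion.} Let $\omega=Q\setminus\bigcup_iK_i$. The relative $2$-capacity of $K_i$ is at least its Newtonian capacity $4\pi a$. By applying \eqref{mazya} in each $Q_i$ and summing, we get
\[
\lambda(\omega)\ge c_1\,a\,m^3=c_1\,m^{3/2},
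\]
with an absolute constant $c_1>0$. Since $m^3a^2=1$ and $a<1/64$, from \eqref{hP} we obtain
\[
h(\omega)\le\frac{6+4\,\pi}{1-4\,\pi\,a/3}\le20 .
\]
We now take $\Omega=\omega\times\R^{N-3}$. By Fubini's theorem, $\lambda(\Omega)\ge\lambda(\omega)$ and $h(\Omega)\ge h(\omega)>0$. Test functions of the form $\varphi(x)\,\zeta(x'/R)$, with $R\to\infty$, show that $h(\Omega)\le h(\omega)$.

The projection on $\R^3$ of a plane of $\R^N$ is contained in a plane. Hence every plane of $\R^N$ meets fewer than $100\,m^{3/2}$ of the convex sets $K_i\times\R^{N-3}$. By Lemma \ref{lem:examples}, we have $\Omega\in\T^N_k$ as soon as $k\ge100\,m^{3/2}+1$. Given $k$ large, we choose the largest such $m$. Then
\[
\CB(k,N)\ge\frac{c_1\,m^{3/2}}{400}\ge c\,k,
\]
as desired.
\end{proof}

\begin{remark}[Asymptotic optimality]
By \eqref{upper}, the same sets satisfy $\sqrt k\,\varrho_\Omega\,h(\Omega)\le C'_N$. Thus the factor $\sqrt k$ in the first inequality of \eqref{lower} is optimal as well.
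\end{remark}

\section{The case $N=2$}\label{sec:5}

\subsection{Two technical facts}
In \cite{BB}, the constant $\CB(k)$ is defined as the supremum of $\lambda/h^2$ among the planar sets of order exactly $k$ and with finite inradius. It is non-decreasing in $k$, by \cite[Proposition 5.6]{BB}.

\begin{lemma}\label{lem:polya}
For every $k\ge1$ we have
\[
\CB(k)=\CB(k,2)=\sup_U\frac{\lambda(U)\,|U|^2}{P(U)^2},
\]
where $U\subseteq\R^2$ varies among the smooth bounded connected open sets with at most $k-1$ holes.
\end{lemma}
\begin{proof}
Let $\mathcal{P}$ be the last supremum. We have $\CB(k)\le\CB(k,2)$, since $h>0$ for the sets with finite order and finite inradius. We also have $\mathcal{P}\le\CB(k)$, by \eqref{hP} and monotonicity in $k$.

Finally, let $\Omega\in\T^2_k$ and let $E\Subset\Omega$ be smooth. Some component $\omega$ of $E$ satisfies $P(\omega)/|\omega|\le P(E)/|E|$. If $U$ is the corresponding set of Lemma \ref{lem:fill}, then
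\[
\lambda(\Omega)\le\lambda(U)\le\mathcal{P}\left(\frac{P(U)}{|U|}\right)^2\le\mathcal{P}\left(\frac{P(E)}{|E|}\right)^2 .
\]
Hence $\CB(k,2)\le\mathcal{P}$.
\end{proof}

Let $\mathbb{T}\subseteq\R^2$ be the triangular lattice with cells of unit area. Let $w$ be the $\mathbb{T}$-periodic function with zero mean such that
\[
\Delta w=2\,\pi\,\Big(\sum_{z\in\mathbb{T}}\delta_z-1\Big).
\]
Near the origin we have $w(x)=\log|x|+\gamma_0+O(|x|^2)$. The classical formula for the Green function of a flat torus (see \cite[Chapter II, Section 5]{La}) gives $\gamma_0=\log(2\pi\sqrt{\mathrm{Im}\,\tau}\,|\eta(\tau)|^2)$, where $\tau=e^{i\pi/3}$ and $\eta$ is Dedekind's function. Since $|\eta(\tau)|=3^{1/8}\,\Gamma(1/3)^{3/2}/(2\pi)$, we get
\begin{equation}\label{gamma}
\gamma_0=\log\frac{\sqrt3\,\Gamma(1/3)^3}{2\sqrt2\,\pi}=1.32111\dots
\end{equation}

\begin{lemma}[Perforated plane]\label{lem:lattice}
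Let $A_\varepsilon=\R^2\setminus\bigcup_{z\in\mathbb{T}}\overline{B_\varepsilon(z)}$. As $\varepsilon\searrow0$, we have
\[
\frac{2\,\pi}{\lambda(A_\varepsilon)}\le\log\frac1\varepsilon-\gamma_0+o(1).
\]
\end{lemma}
\begin{proof}
Since $w$ has zero mean and is locally in $L^2$, there is a bounded periodic function $\zeta$ with $-\Delta\zeta=w$. We set
\[
\Lambda=\log\frac1\varepsilon-\gamma_0,\qquad C=2\,\pi\,\|\zeta\|_{L^\infty}+1,\qquad\mu=\frac{2\,\pi}{\Lambda+2\,C/\Lambda},\qquad\phi=\Lambda+w+\mu\,\zeta+\frac C\Lambda .
\]
The function $w$ is periodic and superharmonic in $A_\varepsilon$. By the minimum principle, $\Lambda+w\ge-O(\varepsilon^2)$ in $A_\varepsilon$. Moreover $\mu\,|\zeta|\le(C-1)/\Lambda$. Hence $\phi>0$ in $A_\varepsilon$ for $\varepsilon$ small, and there
\[
-\Delta\phi-\mu\,\phi=2\,\pi-\mu\left(\Lambda+\mu\,\zeta+\frac C\Lambda\right)\ge0 .
\]
For $u\in C^\infty_0(A_\varepsilon)$, we multiply by $u^2/\phi$ and integrate by parts. This gives $\int|\nabla u|^2\,dx\ge\mu\int u^2\,dx$, so that $\lambda(A_\varepsilon)\ge\mu$.
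\end{proof}

\subsection{Asymptotics for the sharp constant}

\begin{theorem}\label{thm:two}
For $k\ge2$, define $c_k$ by
\[
\CB(k)=\frac{k}{\log k+2\log\log k+c_k}.
\]
Then
\[
\frac12\le\liminf_{k\to\infty}c_k\le\limsup_{k\to\infty}c_k\le c_\triangle:=2+\log\frac{8\,\pi^3}{3\,\Gamma(1/3)^6}=0.50249\dots
\]
In particular, $\CB(k)\,(\log k)/k$ converges to $1$.
\end{theorem}
\begin{proof}
Throughout the proof $k$ is large, and the error terms depend only on $k$. For Parts 1 and 2, we take a set $U$ as in Lemma \ref{lem:polya} and we scale it so that $|U|=\pi$. Let $2\pi\ell$ be the length of its outer boundary and let $2\pi s_0$ be the total length of the inner curves. By the isoperimetric inequality, $\ell\ge1$. In order to bound $c_k$ from below, we have to prove that
\begin{equation}\label{goal}
\mathcal{J}:=\frac{k\,P(U)^2}{\lambda(U)\,|U|^2}=\frac{4\,k\,(\ell+s_0)^2}{\lambda(U)}\ge\log k+2\log\log k+\frac12-o(1).
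\end{equation}
{\bf Part 1: long boundary.} Suppose that $\ell+s_0\ge k^{1/4}$ and set
\[
t=\frac18\,\min\left\{\frac{1}{\ell+s_0},\frac{1}{\sqrt k}\right\}.
\]
By \eqref{collar}, the points of $U$ within distance $t$ from $\partial U$ have area at most $\pi/2$. The test function $\min\{1,\mathrm{dist}(\cdot,\partial U)/t\}$ then gives $\lambda(U)\le t^{-2}$. Hence
\[
\mathcal{J}\ge\frac{1}{16}\,\min\big\{k,(\ell+s_0)^2\big\}\ge\frac{\sqrt k}{16},
\]
which implies \eqref{goal}.
\vskip.2cm\noindent
{\bf Part 2: short boundary.} Suppose now that $\ell+s_0<k^{1/4}$. We set
\[
s=\max\left\{s_0,\frac1k\right\},\qquad\varepsilon=\frac sk,\qquad R=\frac1{\sqrt k},\qquad\Lambda=\log\frac R\varepsilon=\frac12\log k-\log s .
\]
Observe that $(\varepsilon/R)^2\le k^{-1/2}$ and $\frac14\log k\le\Lambda\le\frac32\log k$. We consider the increasing profile
\[
g(\rho)=\log\frac\rho\varepsilon-\frac{\rho^2-\varepsilon^2}{2\,R^2},\qquad\mbox{for }\varepsilon\le\rho\le R,
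\]
extended by the constant $M=g(R)$ for $\rho\ge R$. We have $\Lambda-1/2\le M\le\Lambda$.

Let $d_0$ be the distance from the outer boundary and let $d_1$ be the distance from the union of the holes, with $d_1=+\infty$ if there are none. By Lemma \ref{lem:nagy},
\[
\mathcal{H}^1\big(\{x\in U:d_1(x)=t\}\big)\le2\,\pi\,k\,(\varepsilon+t)\quad\mbox{for a.e. }t>0,\qquad\big|\{x\in U:d_0(x)<R\}\big|\le2\,\pi\,\ell\,R .
\]
Let $v=g(\varepsilon+d_1)$. The coarea formula gives
\[
\int_U|\nabla v|^2\,dx\le2\,\pi\,k\int_\varepsilon^R\left(\frac1\rho-\frac{\rho}{R^2}\right)^2\rho\,d\rho\le2\,\pi\,k\left(\Lambda-\frac34+\frac{1}{\sqrt k}\right).
\]
In the same way, after an integration by parts,
\[
\int_U(M-v)\,dx\le2\,\pi\,k\int_\varepsilon^R(M-g(\rho))\,\rho\,d\rho\le\pi\,k\int_0^R\left(\frac1\rho-\frac\rho{R^2}\right)\rho^2\,d\rho=\frac\pi4 .
\]
Thus $\int_Uv\,dx\ge\pi\,(\Lambda-3/4)$. The function $u=\min\{v,M\,d_0/R\}$ is Lipschitz and vanishes on $\partial U$. It differs from $v$ only where $d_0<R$, and $\ell\,R\le k^{-1/4}$. Setting $\delta=3\,k^{-1/4}\log^2k$, we obtain
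\[
\int_U|\nabla u|^2\,dx\le2\,\pi\,k\left(\Lambda-\frac34+\delta\right),\qquad\int_Uu\,dx\ge\pi\left(\Lambda-\frac34-\delta\right).
\]
Since $\pi\int_Uu^2\,dx\ge(\int_Uu\,dx)^2$, it follows that
\[
\frac{2\,k}{\lambda(U)}\ge\frac{(\Lambda-3/4-\delta)^2}{\Lambda-3/4+\delta}\ge\Lambda-\frac34-3\,\delta .
\]
We put $T=\log k-3/2-6\,\delta$ and use that $\ell+s_0\ge1+s-1/k$. This gives
\[
\mathcal{J}\ge\left(1+s-\frac1k\right)^2(T-2\log s).
\]
If $1\le s\le k^{1/4}$, the right-hand side is at least $(2-o(1))\log k$, and \eqref{goal} holds. If $1/k\le s\le1$, it is at least
\[
T-2\log s+2\left(s-\frac1k\right)T\ge T+2\log T+2-\frac{2\,T}{k},
\]
where we minimized with respect to $s$, the minimum being at $s=1/T$. The last expression equals $\log k+2\log\log k+1/2+o(1)$. This completes the proof of \eqref{goal}.
\vskip.2cm\noindent
{\bf Part 3: almost optimal sets.} Let $\varepsilon=1/(\sqrt{\pi k}\,\log k)$. We choose a radius
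\[
\rho\in\left[\sqrt{k/\pi}-3,\sqrt{k/\pi}-2\right]
\]
such that $\partial B_\rho$ meets none of the closed discs $\overline{B_\varepsilon(z)}$, $z\in\mathbb{T}$. This is possible because only $O(\sqrt k)$ discs are involved, and they exclude a set of radii of measure $O(\sqrt k\,\varepsilon)=o(1)$. The hexagonal cells of $\mathbb{T}$ have circumradius smaller than $1$, so $B_\rho$ contains at most $\pi(\rho+1)^2\le k-1$ lattice points. Hence $U=B_\rho\cap A_\varepsilon$ is a competitor in Lemma \ref{lem:polya}. We have
\[
k\,\frac{P(U)^2}{|U|^2}\le k\left(\frac{2\,\pi\,\rho+2\,\pi\,k\,\varepsilon}{\pi\,\rho^2-\pi\,k\,\varepsilon^2}\right)^2=4\,\pi\left(1+\frac{2}{\log k}+O\Big(\frac{1}{\log^2k}\Big)\right).
\]
By Lemma \ref{lem:lattice} and the inclusion $U\subseteq A_\varepsilon$,
\[
\frac{4\,\pi}{\lambda(U)}\le\log k+2\log\log k+\log\pi-2\,\gamma_0+o(1).
\]
By multiplying these two estimates, we get
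\[
\frac{k}{\CB(k)}\le\log k+2\log\log k+2+\log\pi-2\,\gamma_0+o(1).
\]
Finally, $2+\log\pi-2\gamma_0=c_\triangle$ by \eqref{gamma}.
\end{proof}

We have not proved that $c_k$ converges. The value $1/2$ arises by treating the cell around each hole as a disc, as in the Lieb-Narnhofer bound for the Coulomb gas \cite{LN}, while $c_\triangle$ corresponds to hexagonal cells. Closing the remaining gap, which is smaller than $0.0025$, is therefore related to the optimality of the triangular lattice for the renormalized energy of Sandier and Serfaty \cite{SS}.

\begin{open}
Show that $c_k$ converges to $c_\triangle$, as $k$ goes to $\infty$.
\end{open}

\end{document}
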